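\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\mr}{\mathrm{cr}}

\title{A complex normal form for discrete spin transformations and Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann and Ye showed that a discrete surface with face normals is determined up to spin transformation by its quaternionic multi-ratios, and that its extrinsic Dirac operator differs from an intrinsic one by the mean curvature. We give short proofs of both results. When every normal is rotated to the same direction, the surface is described by a skew-symmetric complex matrix, and spin transformations act on this matrix by diagonal congruence. The classification then reduces to the scalar equations $u_iu_j=r_{ij}$ on a graph, and the same matrix is the intrinsic Dirac operator.
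\end{abstract}

\section{Introduction}

Spinors describe surfaces in $\R^3$ by linear equations. On an abstract surface, the unit solutions of
\[D\phi=H\phi\]
encode the local isometric immersions with mean curvature $H$ \cite{Fr}. A surface $f$ that is already immersed can be deformed conformally by $d\tilde f=\overline\phi\,df\,\phi$. The integrability of this deformation is governed by an extrinsic operator $D_f$ \cite{KPP}, which is also the basis of numerical methods \cite{CPS} and satisfies
\[D=D_f+H.\]

Hoffmann and Ye \cite{HY} built an exact discrete version of this theory on face-edge-constraint nets (see also \cite{Ye}, and \cite{YD,LF} for applications). Their main structure theorem says that the spin multi-ratios of even loops determine a net up to spin transformation. They also discretize the identity $D=D_f+H$ and count the discrete spin structures. Their proof of the structure theorem, the only one we know, transports a quaternion along paths and compares the resulting non-commutative products case by case. It relies on a separate analysis of the rotation axes of these products.

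In this paper we remove the non-commutativity at the start. In frames adapted to the normals, each edge carries a single complex number $z_{ij}=-z_{ji}$, and a spin transformation is the substitution
\[z_{ij}\mapsto u_iu_jz_{ij}.\]
Section~\ref{sec:prelim} solves the corresponding scalar problem on a graph. Section~\ref{sec:ext} establishes the normal form and deduces the structure theorem (Theorem~\ref{thm:main}). The whole proof consists of Lemma~\ref{lem:graph}, Lemma~\ref{lem:normal} and Proposition~\ref{prop:cr}. In Section~\ref{sec:int} the matrix $z$ reappears as the intrinsic Dirac operator, and Section~\ref{sec:conn} reads off the relation between the two operators. No result of \cite{HY} is assumed. Two assertions made there, on the number of spinors and of spin equivalence classes, need a correction, and we prove the corrected forms.

Several ingredients are borrowed. The adapted frames occur in \cite[\S6]{HY}, where they are used only after the classification, and one unit quaternion per face is also the basic variable of \cite{CKPS}. The recursion in Lemma~\ref{lem:graph} is the scalar form of the one in \cite[\S3.3]{HY}. That lemma is a variant of the switching argument for gain graphs \cite{Za}. For positive weights it corresponds to the description of vertex scaling \cite{Luo} by length cross-ratios and multi-ratios \cite{BPS,BSS}. Square roots of discrete connections are used as spin structures in \cite{Ci,CKPS}. Our contribution is the reduction of the theory of \cite{HY} to the matrix $z$.

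\section{Preliminaries:\\ Complex numbers in the quaternions and on graphs}
\label{sec:prelim}

We identify $\R^3$ with the imaginary quaternions. For a unit vector $a$, the map $x\mapsto e^{a\theta/2}xe^{-a\theta/2}$ is the counterclockwise rotation about $a$ by $\theta$. Put $\C=\R+\R\qk$ and $\C^*=\C\setminus\{0\}$. In the orthogonal splitting
\[\HH=\C\oplus\qi\C,\qquad \qi\C=\R\qi+\R\qj,\]
the first summand consists of the quaternions that commute with $\qk$, and the second of those that anticommute with $\qk$. For $u\in\C$ we have $\overline u\,\qi=\qi u$.

Paths and loops in a graph may repeat nodes and edges. For nonzero complex numbers $r_{ij}$ on the oriented edges and a loop $\gamma=(0,1,\dots,m)$ of even length $m$, set
\[\alt_r(\gamma)=\frac{r_{12}}{r_{10}}\cdot\frac{r_{34}}{r_{32}}\cdots\frac{r_{m-1,m}}{r_{m-1,m-2}} .\]

\begin{lemma}\label{lem:graph}
Let $G$ be a connected graph with a base node $o$ and weights $r_{ij}=r_{ji}\in\C^*$. The equations $u_iu_j=r_{ij}$, one for each edge, have a solution in $\C^*$ if and only if $\alt_r(\gamma)=1$ for all even loops $\gamma$ at $o$. In that case:
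\begin{enumerate}
\item if $G$ is bipartite, there is exactly one solution for each value $u_o\in\C^*$;
\item otherwise there are exactly two solutions, $u$ and $-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to each edge the involution $x\mapsto r_{ij}/x$ of $\C^*$, and let $T_\gamma$ be the composite of these maps along a path $\gamma$. Reversing the path inverts $T_\gamma$. A solution satisfies $u_j=T_\gamma(u_o)$ for every path $\gamma$ from $o$ to $j$. Conversely, if $u_o$ is fixed by all loops at $o$, this formula is independent of the path and defines a solution. So the solutions correspond to the common fixed points of the loops at $o$.

An even loop acts as multiplication by $\alt_r(\gamma)$, so the condition is necessary. Assume that it holds. If $G$ is bipartite, all loops are even and every point is fixed. Otherwise all odd loops act by the same map, because one of them followed by the reverse of another is even. This map has the form $x\mapsto c/x$, and its fixed points are $\pm\sqrt c$.
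\end{proof}

\section{The extrinsic theory in adapted frames}
\label{sec:ext}

Let $X=(V,E,F)$ be a polygonal decomposition of a connected oriented surface, in which adjacent faces share one edge. Let $G$ be its dual graph, whose nodes are the faces. A boundary is allowed. In that case edges and vertices below are interior ones, and sums over the neighbours of a face are formed only for faces without boundary edges. For $f:V\to\R^3$ we write $df_{ij}=-df_{ji}$ for the vector of the edge between faces $i$ and $j$, directed along the boundary of $i$. The definitions that follow are those of \cite{HY}.

\begin{definition}
A \emph{face-edge-constraint net} $\X=(X,f,n)$ consists of $f:V\to\R^3$ and $n:F\to S^2$ such that, on every edge, $df_{ij}$ and $n_i+n_j$ are nonzero and orthogonal.
\end{definition}

The non-vanishing is implicit in \cite{HY}; it is exactly what is needed for the following quantities to be defined. With $a=df_{ij}/|df_{ij}|$ we can write
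\[n_i=ta+p,\qquad n_j=-ta+p',\qquad p,p'\perp a,\quad |p|=|p'|,\quad p+p'\neq0 .\]
The \emph{dihedral angle} $\theta_{ij}=\theta_{ji}\in(-\pi,\pi)$ is the angle of the rotation about $a$ that takes $p$ to $p'$. The \emph{hyperedges} and the \emph{integrated mean curvature} are
\[E_{ij}=|df_{ij}|\tan\frac{\theta_{ij}}2+df_{ij},\qquad \mathbf H_i=\frac12\sum_j\operatorname{Re}E_{ij}.\]
Since $E_{ij}$ is a real multiple of $e^{a(\pi-\theta_{ij})/2}$, the map $x\mapsto E_{ij}^{-1}xE_{ij}$ is the rotation about $a$ by $\theta_{ij}-\pi$. It sends $n_i$ to $ta-p'=-n_j$. Hence
\begin{equation}\label{eq:basic}
E_{ji}=\overline{E_{ij}},\qquad n_iE_{ij}=-E_{ij}n_j .
\end{equation}

\begin{definition}
A spinor $\phi:F\to\HH\setminus\{0\}$ \emph{carries} $\X$ to a second net $\X'$ over $X$ if
\begin{equation}\label{eq:spin}
E'_{ij}=\overline{\phi_i}\,E_{ij}\,\phi_j,\qquad n'_i=\phi_i^{-1}n_i\phi_i .
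\end{equation}
The nets are \emph{spin equivalent} if such a spinor exists.
\end{definition}

\subsection{The normal form}

For each face choose a unit quaternion $g_i$ with $g_in_ig_i^{-1}=\qk$. Choose $g_i'$ in the same way for $\X'$.

\begin{lemma}\label{lem:normal}
There are numbers $z_{ij}=-z_{ji}\in\C^*$ such that
\begin{equation}\label{eq:normal}
E_{ij}=g_i^{-1}\,\qi z_{ij}\,g_j .
\end{equation}
A spinor $\phi_i=g_i^{-1}u_ig_i'$ carries $\X$ to $\X'$ if and only if all $u_i$ lie in $\C^*$ and $z'_{ij}=u_iu_jz_{ij}$.
\end{lemma}

\begin{proof}
By the second identity in \eqref{eq:basic}, $g_iE_{ij}g_j^{-1}$ anticommutes with $\qk$, so it lies in $\qi\C$. By the first, exchanging $i$ and $j$ conjugates this imaginary quaternion, that is, changes its sign.

The condition $n_i\phi_i=\phi_in_i'$ says that $u_i$ commutes with $\qk$, that is, $u_i\in\C$. The condition on the hyperedges then reads $\qi z'_{ij}=\overline{u_i}\,\qi z_{ij}u_j=\qi\,u_iu_jz_{ij}$.
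\end{proof}

\subsection{The spin multi-ratio}

\begin{definition}
The \emph{spin multi-ratio} of an even loop $\gamma=(0,1,\dots,m)$ in $G$, based at a face $o$, is
\[\mr_\X(\gamma)=\overline{E_{01}}^{\,-1}E_{12}\cdot\overline{E_{23}}^{\,-1}E_{34}\cdots\overline{E_{m-2,m-1}}^{\,-1}E_{m-1,m}.\]
\end{definition}

\begin{proposition}\label{prop:cr}
We have $\mr_\X(\gamma)=g_o^{-1}\,\alt_z(\gamma)\,g_o$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, $\overline{E_{01}}^{\,-1}E_{12}=E_{10}^{-1}E_{12}=g_0^{-1}(z_{12}/z_{10})\,g_2$. The same holds for each further pair of factors, and the inner frames cancel.
\end{proof}

Thus if $\alt_z(\gamma)=Re^{\qk\alpha}$ with $R>0$, then $\mr_\X(\gamma)=R(\cos\alpha+n_o\sin\alpha)$. The number $R$ is the \emph{norm} of the multi-ratio, and $\alpha\in\R/2\pi\mathbb Z$ is its \emph{argument}.

\subsection{Spin equivalence}

\begin{theorem}\label{thm:main}
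Let $\X$ and $\X'$ be face-edge-constraint nets over $X$, and let $o$ be a face. The nets are spin equivalent if and only if $\mr_\X(\gamma)$ and $\mr_{\X'}(\gamma)$ have equal norm and argument for every even loop $\gamma$ at $o$. In that case the spinors carrying $\X$ to $\X'$ are as follows.
\begin{enumerate}
\item If $G$ is bipartite, they are parametrized by $\C^*$, and those with $|\phi_o|=1$ by $S^1$. This applies when $X$ is simply connected and all vertices have even degree.
\item Otherwise the spinor is unique up to sign. This applies when some vertex has odd degree.
\end{enumerate}
\end{theorem}

\begin{proof}
The weights $r_{ij}=z'_{ij}/z_{ij}$ are symmetric. By Lemma~\ref{lem:normal}, the spinors correspond to the solutions of $u_iu_j=r_{ij}$, with $|\phi_o|=|u_o|$. By Proposition~\ref{prop:cr}, the condition on the multi-ratios says that $\alt_r=\alt_{z'}/\alt_z=1$. Now apply Lemma~\ref{lem:graph}.

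As for the degrees, the faces around a vertex of odd degree form an odd loop. If $X$ is simply connected, a simple cycle of $G$ bounds a disc, and its length is congruent modulo $2$ to the sum of the degrees of the enclosed vertices.
\end{proof}

\begin{remark}\label{rem:torus}
In \cite[\S3.3]{HY} a circle of spinors is asserted whenever all degrees are even, and uniqueness otherwise. The sign ambiguity cannot be avoided, since $\phi$ and $-\phi$ act identically in \eqref{eq:spin}. Even degrees also do not suffice in general. Take the polyhedral torus with nine trapezoidal faces and vertices
\[\big((2+\cos\beta)\cos\alpha,\ (2+\cos\beta)\sin\alpha,\ \sin\beta\big),\qquad\alpha,\beta\in\tfrac{2\pi}3\mathbb Z,\]
equipped with its outer normals. All degrees are $4$, but $G$ has loops of length $3$. Only $\phi=\pm1$ carries this net to itself.
\end{remark}

\begin{remark}
One might instead read ``argument'' as the unsigned angle of a quaternion. The hypothesis then says that $\alt_{z'}(\gamma)$ equals $\alt_z(\gamma)$ or $\overline{\alt_z(\gamma)}$. One alternative holds for all loops: if one loop violated the first and another the second, their concatenation would violate both. Replacing $n'$ by $-n'$ keeps the hyperedges and negates the arguments. So with this reading the theorem holds up to reversing all normals of $\X'$.
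\end{remark}

\section{The intrinsic Dirac operator}
\label{sec:int}

The intrinsic theory of \cite[\S5]{HY} is phrased in terms of bundles with one fibre per face. We choose a spin frame in each fibre. Tangent planes then become $\qi\C$, sections of the spinor bundle become maps $\psi:F\to\HH$, and the definitions take the following form.

\begin{definition}
An \emph{intrinsic net} assigns to each face $i$ and each of its edges a vector $\ee_{ij}=\qi w_{ij}\in\qi\C$, with $|w_{ij}|=|w_{ji}|\ne0$. A \emph{lifting} of its Levi-Civita connection consists of unit numbers $g_{ij}\in\C$ with
\[g_{ij}\,\ee_{ji}\,g_{ij}^{-1}=-\ee_{ij},\qquad g_{ij}g_{ji}=1 .\]
The \emph{intrinsic Dirac operator} is $(D\psi)_i=\frac12\sum_j\ee_{ij}g_{ij}\psi_j$.
\end{definition}

A convexity condition on the faces is also imposed in \cite{HY}. We need it only in Section~\ref{sec:pref}.

\subsection{Liftings and realizations}

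\begin{lemma}\label{lem:root}
The formula $z_{ij}=w_{ij}g_{ij}$ is a bijection between the liftings and the complex solutions of
\[z_{ij}^2=-w_{ij}w_{ji},\qquad z_{ji}=-z_{ij}.\]
Under this bijection $(D\psi)_i=\frac12\sum_j\qi z_{ij}\psi_j$.
\end{lemma}

\begin{proof}
For a unit $g\in\C$ we have $g\,\qi w\,g^{-1}=\qi wg^{-2}$. So the first condition on a lifting reads $w_{ji}=-w_{ij}g_{ij}^2$. This is equivalent to $z_{ij}^2=-w_{ij}w_{ji}$, and it forces $|g_{ij}|=1$. It also gives $z_{ji}=-z_{ij}g_{ij}g_{ji}$, so the second condition is skew-symmetry.
\end{proof}

The \emph{realization} of a nowhere vanishing section $\psi$ consists of
\begin{equation}\label{eq:real}
E_{ij}=\overline{\psi_i}\,\qi z_{ij}\,\psi_j,\qquad n_i=\psi_i^{-1}\qk\,\psi_i .
\end{equation}
The next statement is from \cite{HY}; the converse direction is noted in \cite{LF}.

\begin{proposition}
The vectors $\operatorname{Im}E_{ij}$ close up around every face if and only if $D\psi=\rho\psi$ for a real function $\rho$. Suppose that this holds, that $X$ is simply connected, and that $n_i+n_j\neq0$ on all edges. Then \eqref{eq:real} are the hyperedges and normals of a face-edge-constraint net with $\mathbf H_i=\rho_i|\psi_i|^2$.
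\end{proposition}

\begin{proof}
We have $\sum_jE_{ij}=2\overline{\psi_i}(D\psi)_i$, which is real exactly when $(D\psi)_i\in\R\psi_i$. The data satisfy \eqref{eq:basic}, because $z$ is skew and $\qi z_{ij}$ anticommutes with $\qk$. So $\operatorname{Im}E$ is a closed $1$-form, and equals $df$ for some $f$.

The real part of $n_iE_{ij}+E_{ij}n_j=0$ says that $df_{ij}\perp n_i+n_j$. Also $df_{ij}\neq0$, since a real $E_{ij}$ would give $n_i+n_j=0$. Finally, the hyperedge of $(X,f,n)$ differs from $E_{ij}$ by a real number $t$. Both satisfy \eqref{eq:basic}, so $t(n_i+n_j)=0$ and $t=0$.
\end{proof}

\subsection{Counting the preferred liftings}
\label{sec:pref}

In this subsection $X$ is closed, with Euler characteristic $\chi$ and first Betti number $b=2-\chi$. The intrinsic net is assumed \emph{convex}: at each corner of a face the edge vector turns counterclockwise by an angle $\pi-\omega\in(0,\pi)$, and these angles add up to $2\pi$ in each face. Number the faces around a vertex $v$ clockwise by $1,\dots,d$, and put $K(v)=2\pi-\sum_m\omega_m$.

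\begin{definition}
A lifting is \emph{preferred} if
\[\sigma_v:=g_{12}g_{23}\cdots g_{d1}\,e^{-\qk K(v)/2}\]
equals $1$ at every vertex. Two liftings are \emph{isomorphic} if $g'_{ij}=s_is_jg_{ij}$ with $s_i=\pm1$. They are \emph{spin equivalent} if this holds with $s_i\in\C^*$.
\end{definition}

By Lemma~\ref{lem:graph}, spin equivalence means $\alt_{z'}=\alt_z$, that is, equality of the multi-ratios.

\begin{theorem}\label{thm:count}
There are exactly $2^b$ isomorphism classes of preferred liftings. They are pairwise spin inequivalent, unless all degrees are even and $G$ is not bipartite. In that case they form $2^{b-1}$ spin equivalence classes.
\end{theorem}

\begin{proof}
In face $m$ the edge $(m,m+1)$ follows the edge $(m,m-1)$, so $w_{m,m-1}/w_{m,m+1}$ has argument $\pi-\omega_m$. Therefore
\[\prod_m g_{m,m+1}^2=\prod_m\Big(-\frac{w_{m,m-1}}{w_{m,m+1}}\Big)=e^{\qk K(v)},\]
and $\sigma_v=\pm1$. There are $2|E|$ corners, so the angles $\omega$ add up to $2\pi(|E|-|F|)$ and $\sum_vK(v)=2\pi\chi$. Each $g_{ij}$ occurs once with each exponent $\pm1$ in $\prod_v\sigma_v$. Hence this product is $(-1)^\chi=1$.

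By Lemma~\ref{lem:root} a lifting is a choice of one sign per edge. Changing one sign changes $\sigma$ at the two ends of that edge. Fix a rooted spanning tree of $(V,E)$ and choose the signs off the tree freely. Working inwards from the leaves, there is exactly one choice on the tree that gives $\sigma_v=1$ away from the root. The product formula then gives $\sigma=1$ at the root. So there are $2^{|E|-|V|+1}$ preferred liftings. Isomorphisms preserve $\sigma$, and each class has $2^{|F|-1}$ members, which leaves $2^{2-\chi}$ classes.

Now suppose $g'_{ij}=s_is_jg_{ij}$ with $s_i\in\C^*$. Then $s_j^2=s_i^{-2}$ along every edge. If $G$ is bipartite we may take $s_o=1$ by Lemma~\ref{lem:graph}, and otherwise an odd loop gives $s_o^4=1$. So either all $s_i$ are $\pm1$ or all are $\pm\qk$. Thus the liftings spin equivalent to $g$ are those isomorphic to $g$ or to $-g$. The lifting $-g$ is isomorphic to $g$ exactly when $G$ is bipartite. For preferred $g$, it is preferred exactly when all degrees are even.
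\end{proof}

\begin{remark}
The sign $\sigma$ and the product formula are the obstruction argument of \cite[\S5.5]{HY}, with a spanning tree in place of cohomology. The exceptional case is not listed there. It occurs for the torus of Remark~\ref{rem:torus}.
\end{remark}

\section{The connection between the two operators}
\label{sec:conn}

Let $\X$ be a face-edge-constraint net, with $g_i$ and $z_{ij}$ as in Lemma~\ref{lem:normal}. Its \emph{extrinsic Dirac operator} is
\[(D_f\phi)_i=\frac12\sum_jE_{ij}(\phi_j-\phi_i)=\frac12\sum_jE_{ij}\phi_j-\mathbf H_i\phi_i ,\]
with the factor $\frac12$ used in the computations of \cite{HY}. Let $q_{ij}$ be the orthogonal projection of $df_{ij}$ to $n_i^\perp$. It is nonzero, since $n_i$ is not parallel to $df_{ij}$. The intrinsic net associated with $\X$ in \cite[\S6]{HY} is
\[\ee_{ij}=\qi w_{ij}=|E_{ij}|\;g_i\frac{q_{ij}}{|q_{ij}|}g_i^{-1}.\]
Sections are turned into spinors by $(\cc\psi)_i=g_i^{-1}\psi_i$.

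\begin{theorem}\label{thm:relation}
The numbers $g_{ij}=z_{ij}/w_{ij}$ form a lifting of the associated intrinsic net, and its Dirac operator satisfies
\[\cc\circ(D-\mathbf H)\circ\cc^{-1}=D_f .\]
For nowhere vanishing $\phi$, the realization of $\cc^{-1}\phi$ is the spin transform \eqref{eq:spin} of $\X$ by $\phi$. In particular the section $\psi_i=g_i$ solves $D\psi=\mathbf H\psi$, and its realization is $\X$.
\end{theorem}

\begin{proof}
Let $\lambda_{ij}$ be the $\C$-component of $g_jg_i^{-1}$, so that $\lambda_{ji}=\overline{\lambda_{ij}}$. Taking $\qi\C$-components in $g_iE_{ij}g_i^{-1}=\qi z_{ij}\,g_jg_i^{-1}$ gives $g_iq_{ij}g_i^{-1}=\qi z_{ij}\lambda_{ij}$. Since $|z_{ij}|=|E_{ij}|$, we get $w_{ij}=z_{ij}\lambda_{ij}/|\lambda_{ij}|$. Hence $w_{ij}w_{ji}=-z_{ij}^2$, and Lemma~\ref{lem:root} shows that $g_{ij}$ is a lifting. By \eqref{eq:normal},
\[(\cc D\cc^{-1}\phi)_i=\frac12\sum_jg_i^{-1}\,\qi z_{ij}\,g_j\phi_j=\frac12\sum_jE_{ij}\phi_j=(D_f\phi)_i+\mathbf H_i\phi_i .\]
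Substituting $\psi_i=g_i\phi_i$ in \eqref{eq:real} gives \eqref{eq:spin}. The last assertion is the case $\phi=1$.
\end{proof}

\begin{remark}
This is the lifting used in \cite[\S6]{HY}, since both satisfy $\ee_{ij}g_{ij}=g_iE_{ij}g_j^{-1}$. There it is obtained by factoring each hyperedge into a tangent vector and a rotation. Here it is the phase of the complex part of $g_ig_j^{-1}$.
\end{remark}

\begin{remark}
The classical smooth identity, recalled in \cite[\S4]{HY}, follows from the same splitting. Let $N$ be the unit normal and $dA$ the area form, so that $df\wedge dN=2HN\,dA$ and $D_f\phi=-df\wedge d\phi/dA$. Locally write $N=g^{-1}\qk g$ with $|g|=1$, and put $\vartheta=g\,df\,g^{-1}$. Split $dg\,g^{-1}=\mu+\nu$ into its components in $\C$ and $\qi\C$. The $\qi\C$-component of $d\vartheta$ gives $d\vartheta=\mu\wedge\vartheta+\vartheta\wedge\mu$. So $\nabla=d-\mu$ lifts the torsion-free connection, and $D\psi=-\vartheta\wedge\nabla\psi/dA$. From $g\,dN\,g^{-1}=2\qk\nu$ we get $-\vartheta\wedge\nu=H\,dA$. Since $\nabla(g\phi)=g\,d\phi+\nu g\phi$, it follows that $D(g\phi)=g(D_f+H)\phi$.
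\end{remark}

To sum up, one skew-symmetric complex matrix carries both theories. Its alternating products are the spin multi-ratios, its diagonal congruences are the spin transformations, and up to the factor $\qi/2$ it is the intrinsic Dirac operator.

\begin{thebibliography}{99}
\bibitem{BPS} A.~I. Bobenko, U. Pinkall and B. Springborn. Discrete conformal maps and ideal hyperbolic polyhedra. \emph{Geom. Topol.} 19 (2015), 2155--2215.
\bibitem{BSS} A.~I. Bobenko, S. Sechelmann and B. Springborn. Discrete conformal maps: boundary value problems, circle domains, Fuchsian and Schottky uniformization. \emph{Advances in Discrete Differential Geometry}, Springer, 2016.
\bibitem{CKPS} A. Chern, F. Kn\"oppel, U. Pinkall and P. Schr\"oder. Shape from metric. \emph{ACM Trans. Graph.} 37 (2018), article 63.
\bibitem{Ci} D. Cimasoni. Discrete Dirac operators on Riemann surfaces and Kasteleyn matrices. \emph{J. Eur. Math. Soc.} 14 (2012). arXiv:0909.5339.
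\bibitem{CPS} K. Crane, U. Pinkall and P. Schr\"oder. Spin transformations of discrete surfaces. \emph{ACM Trans. Graph.} 30 (2011).
\bibitem{Fr} T. Friedrich. On the spinor representation of surfaces in Euclidean 3-space. \emph{J. Geom. Phys.} 28 (1998), 143--157.
\bibitem{HY} T. Hoffmann and Z. Ye. A discrete extrinsic and intrinsic Dirac operator. arXiv:1802.06278 (2018).
\bibitem{KPP} G. Kamberov, F. Pedit and U. Pinkall. Bonnet pairs and isothermic surfaces. \emph{Duke Math. J.} 92 (1998), 637--644.
\bibitem{LF} L. Le Folgoc, D.~C. Castro, J. Tan, B. Khanal, K. Kamnitsas, I. Walker, A. Alansary and B. Glocker. Controlling meshes via curvature: spin transformations for pose-invariant shape processing. arXiv:1903.02429 (2019).
\bibitem{Luo} F. Luo. Combinatorial Yamabe flow on surfaces. \emph{Commun. Contemp. Math.} 6 (2004), 765--780.
\bibitem{Ye} Z. Ye. Discrete spin geometry for surfaces. Dissertation, Technische Universit\"at M\"unchen, 2020.
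\bibitem{YD} Z. Ye, O. Diamanti, C. Tang, L. Guibas and T. Hoffmann. A unified discrete framework for intrinsic and extrinsic Dirac operators for geometry processing. \emph{Comput. Graph. Forum} 37 (2018).
\bibitem{Za} T. Zaslavsky. Biased graphs. I. Bias, balance, and gains. \emph{J. Combin. Theory Ser. B} 47 (1989), 32--52.
\end{thebibliography}

\end{document}
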